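\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Det}{\mathrm{Det}_q}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Dunkl Operators and Yangian Monodromy Matrix\\
for the One-Dimensional Hubbard Model}

\vspace{18pt}
{\bf Abstract}
\end{center}

We construct Dunkl operators for the one-dimensional Hubbard model on the
infinite interval. They are commuting deformations $Z_1,\dots,Z_N$ of the
one-particle shifts. The Hamiltonian is $-\sum_j(Z_j+Z_j^{-1})$ up to a
constant, and the differences $Z_j-Z_j^{-1}$ represent the degenerate
affine Hecke algebra. We prove that the Yangian submatrix of Shastry's
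monodromy matrix converges at zero density, and we obtain it to all orders
in the spectral parameter and for any number of electrons. It is an
explicit scalar factor times a product of rational $R$-matrices whose
inhomogeneities are the Dunkl operators. Its exchange relation follows as
an identity between bounded operators. Its quantum determinant is the
ratio of two of Shastry's transfer matrices with shifted arguments.
Already for two particles, Dunkl operators of finite range do not exist.

\section{Introduction}

The one-dimensional Hubbard model is one of the few models of interacting
lattice electrons whose integrability is understood in detail. Lieb and
Wu~\cite{LW} solved it by coordinate Bethe Ansatz. Shastry~\cite{Sh} and
Olmedilla, Wadati and Akutsu~\cite{OWA} embedded its Hamiltonian into a
commuting family of transfer matrices. The development up to 2005 is
described in the monograph~\cite{book}. More recently Fukai~\cite{Fu} gave
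explicit expressions for the local conserved quantities, and Ishiyama,
Fujimoto and Sasamoto~\cite{IFS} proved an integral formula for the
propagator of finitely many electrons.

On the infinite interval the model has a Yangian symmetry, which was found
by Uglov and Korepin~\cite{UK}. Murakami and G\"ohmann~\cite{MG1} traced
it back to the quantum inverse scattering method. They renormalized the
monodromy matrix with respect to the empty band and argued that a
$2\times2$ submatrix $A$ obeys the exchange relation of the XXX chain.
Expanding $A$ to second order they recovered the generators of
\cite{UK}, and they found the Hamiltonian in its quantum determinant. In a
sequel~\cite{MG2} they constructed creation operators, calculated the
action of $A$ on scattering states and bound states, and compared the
quantum determinant with the first few local conserved quantities. The
exchange relation on which this work rests was derived formally. The limit
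of a product of monodromy matrices is identified with the product of their
weak limits, and the limits which renormalize the $R$-matrix have no
common domain of convergence.

For the spin Calogero--Sutherland model~\cite{BGHP} and the
$\delta$-function gas~\cite{MW} there is a second source of Yangian
symmetry. These models possess commuting Dunkl operators which represent
the degenerate affine Hecke algebra, and such a representation yields a
Yangian~\cite{Dr}. Uglov~\cite{Ug} found two lattice versions. They belong
to particles which hop only to the left or only to the right, and they do
not commute with each other. In view of this and of a further
attempt~\cite{HM}, the construction of Dunkl operators for the Hubbard
model was posed as an open problem in~\cite{MG1}. We are not aware of a
solution.

In this paper we construct these operators and use them to calculate $A$.
The construction follows Gutkin's method of propagation
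operators~\cite{Gu}, which was related to Dunkl operators in~\cite{EOS}
and carried over to other lattice models in~\cite{Ta,DE}. The new
difficulty is that the Hubbard $S$-matrix depends on
$\sin k_1-\sin k_2$, which vanishes also for $k_1+k_2=\pi$. The resulting
poles lead out of the space of finitely supported wave functions. We
overcome this by a completion of that space. The link with the monodromy
matrix is a unique continuation property: an operator which commutes with
the Hamiltonian is determined by its action on widely separated electrons.
Our results are the statements (I)--(III) below. They are operator
identities, and their proofs use neither Shastry's $R$-matrix nor the
completeness of Bethe states.

\section{Dunkl Operators on the Infinite Interval}

We consider $N$ electrons above the empty band $|0\rangle$, with
Hamiltonian
\begin{equation}
\hat H=-\sum_{m,\sigma}\bigl(c^\dagger_{m+1,\sigma}c_{m\sigma}
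+c^\dagger_{m\sigma}c_{m+1,\sigma}\bigr)
+U\sum_m\Bigl(n_{m\up}n_{m\dn}-\frac{n_{m\up}+n_{m\dn}}2\Bigr).
\label{H}
\end{equation}
The coupling $U\neq0$ may be complex. Let $\F$ be the space of finite
linear combinations of $N$-electron occupation number states.

Dunkl operators act on distinguishable particles. We represent $N$ such
particles at positions $x\in\mathbb Z^N$ by the monomial
$z^x=z_1^{x_1}\cdots z_N^{x_N}$, and we denote the ring of Laurent
polynomials by $\M$. Multiplication by $z_j$ moves particle $j$ to the
right. The operator $K_{ij}$ exchanges $z_i$ and $z_j$, and $P_{ij}$
exchanges the corresponding spins. We write $K_i=K_{i,i+1}$ and
$P_i=P_{i,i+1}$. The map
\begin{equation}
\pi\bigl(z^x\otimes|\sigma_1\dots\sigma_N\rangle\bigr)
=c^\dagger_{x_1\sigma_1}\cdots c^\dagger_{x_N\sigma_N}|0\rangle
\end{equation}
sends $\M\otimes(\mathbb C^2)^{\otimes N}$ onto $\F$. Its kernel is the
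sum of the images of the operators $1+K_iP_i$. An operator which preserves
this kernel induces an operator on the electrons.

Both spaces are graded by $\deg x=x_1+\dots+x_N$. Let $\hat\M$ and
$\hat\F$ consist of the formal sums $\sum_{n\ge n_0}f_n$, where $f_n$
belongs to $\M$ or $\F$ and is homogeneous of degree $n$. The ring
$\hat\M$ has no zero divisors and contains
\begin{equation}
q_{ij}=\frac{z_iz_j}{1+z_iz_j}=z_iz_j-(z_iz_j)^2+\cdots .
\end{equation}
We call an operator on $\hat\M$ or $\hat\F$ \emph{admissible} if it lowers
the degree at most by a fixed amount. Such an operator can be applied to
formal sums term by term, and it has a lowest homogeneous component unless
it is zero. The Hamiltonian is admissible.

Let $u(z)=z-z^{-1}$ and $u_j=u(z_j)$. Since
$u_i-u_j=(z_i-z_j)/q_{ij}$, the divided difference
\begin{equation}
\partial_if=\frac{f-K_if}{u_i-u_{i+1}}
=q_{i,i+1}\,\frac{f-K_if}{z_i-z_{i+1}}
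\end{equation}
acts on $\hat\M$ and raises the degree by at least one. We introduce
\begin{equation}
\hat K_i=K_i-U\partial_i .
\end{equation}
These are the Demazure--Lusztig operators of the degenerate affine Hecke
algebra in the variables $u_j$. They satisfy the defining relations of the
symmetric group~\cite{Lu}. Those relations are identities between
combinations of permutations with coefficients rational in the $u_j$, so
they remain valid on $\hat\M$. We denote the resulting representation by
$g\mapsto\hat g$. For the operator of multiplication by $f\in\hat\M$ the
definition gives
\begin{equation}
\hat K_if-(K_if)\hat K_i=-U(\partial_if).
\label{cross}
\end{equation}

Call $x$ \emph{ordered} if $x_1\le\dots\le x_N$. We define the propagation
operator $G$ by
\begin{equation}
G(gz^x)=\hat gz^x,\qquad x\ \text{ordered},\quad g\in S_N .
\end{equation}
This is consistent, because the stabilizer of $x$ is generated by the
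$K_i$ with $x_i=x_{i+1}$, and for these $\hat K_iz^x=z^x$. By construction
$GK_i=\hat K_iG$. Moreover, $G-1$ raises the degree by at least one. Hence
$G$ is invertible on $\hat\M$, and we may set
\begin{equation}
Z_j=G^{-1}z_jG=\sum_{n\ge0}(1-G)^nz_jG .
\label{Z}
\end{equation}
Only finitely many terms contribute to any matrix element. Although $G$
enters their definition, the $Z_j$ can be characterized without it.

\medskip\noindent
{\bf (I)} {\it The $Z_j$ form the only family of commuting invertible
operators on $\hat\M$, with $Z_j^{\pm1}$ raising the degree by at least
$\pm1$, such that
\begin{align}
&Z_j^{\pm1}z^x=z_j^{\pm1}z^x\quad
\text{if the exponents of $z^x$ and $z_j^{\pm1}z^x$ are ordered},
\label{free}\\
&K_if(Z)-(K_if)(Z)K_i=-U(\partial_if)(Z)\quad\text{for all }f\in\hat\M.
\label{crossZ}
\end{align}
The differences $d_j=Z_j-Z_j^{-1}$ represent the degenerate affine Hecke
algebra,
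\begin{equation}
[d_i,d_j]=0,\qquad K_id_i-d_{i+1}K_i=-U,\qquad
[K_i,d_j]=0\quad(j\ne i,i+1),
\label{daha}
\end{equation}
and the Hubbard Hamiltonian is given by}
\begin{equation}
\hat H\pi=\pi\Bigl(-\sum_{j=1}^N(Z_j+Z_j^{-1})-\frac{UN}2\Bigr).
\label{HZ}
\end{equation}

Equation (\ref{free}) holds because $G$ fixes ordered monomials. Equation
(\ref{crossZ}) is (\ref{cross}) conjugated by $G$, and (\ref{daha}) is the
case $f=u_j$. Suppose that $Z_j'$ is a second family, and define
$G'f=f(Z')\,1$. Every ordered $x$ can be reached from $0$ by unit steps
through ordered points. Thus (\ref{free}) shows that $G'$ fixes ordered
monomials. Applying (\ref{crossZ}) to the vector $1$ we get
$K_iG'=G'\hat K_i$. It follows that $G'G=1$. Since $Z_j'G'=G'z_j$, we
conclude that $Z_j'=Z_j$.

To prove (\ref{HZ}) let $\varepsilon=\sum_j(z_j+z_j^{-1})$. By
(\ref{crossZ}), $\varepsilon(Z)$ commutes with all $K_i$ and induces an
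operator on $\hat\F$. By the Pauli principle it suffices to evaluate it on
$z^x$, where $x$ is ordered and has no three equal coordinates. Let $p$ be
the number of coinciding pairs. The only monomials in $\varepsilon z^x$
which are not ordered are the terms $(z_i+z_{i+1}^{-1})z^x$ with
$x_i=x_{i+1}$. For these
\[
G\bigl((z_i+z_{i+1}^{-1})z^x\bigr)=z^x\hat K_i(z_{i+1}+z_i^{-1})
=(z_i+z_{i+1}^{-1}+U)z^x .
\]
Therefore $G(\varepsilon z^x)=(\varepsilon+Up)z^x$, which means that
$\varepsilon(Z)z^x=(\varepsilon-Up)z^x$. This is (\ref{HZ}).

The Dunkl operators look more familiar in the form
\begin{equation}
y_j=d_j-U\sum_{k<j}K_{jk}.
\label{y}
\end{equation}
Equation (\ref{daha}) implies $gy_jg^{-1}=y_{g(j)}$. Together with
(\ref{free}) this gives
\begin{equation}
y_jz^x=\Bigl(u_j-U\sum_{k:\,x_k<x_j}K_{jk}\Bigr)z^x
\label{ygen}
\end{equation}
whenever the coordinates of $x$ are distinct. New terms appear when
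particles meet. For $N=2$ and $x_1=x_2$ we have
$G(z_1z^x)=(z_1+Uq_{12})z^x$ and $G(q_{12}z^x)=q_{12}z^x$. Hence, for two
particles,
\begin{equation}
y_j=u_j-Ur_{jk},\qquad r_{jk}=K_{jk}\theta_{jk}+q_{jk}\delta_{jk},
\label{y2}
\end{equation}
where $\theta_{jk}$ and $\delta_{jk}$ project onto $x_j>x_k$ and
$x_j=x_k$. The last term moves a pair over an arbitrary distance, with
alternating sign. In Appendix C we show that this term cannot be avoided,
and that for three particles the sum of the pair terms (\ref{y2}) is not
sufficient. We also show there that the $Z_j^{\pm1}$ are bounded on a
weighted sequence space, and we give their joint eigenfunctions.

We end this section with the unique continuation property.
{\it If an admissible operator $X$ on $\hat\F$ commutes with $\hat H$ and,
for some $r\geq1$, annihilates all basis states in which the electrons
have mutual distances at least $r$, then $X=0$.}

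Assume that $X\ne0$, and let $X_0$ be its lowest homogeneous component.
Then $X_0$ annihilates the same basis states and commutes with the lowest
component of $\hat H$, which is the hopping to the left. The space
\[
\mathcal N=\{f\in\M:\ X_0\pi(f\otimes\xi)=0\ \text{for all spin vectors }\xi\}
\]
is therefore stable under permutations and under multiplication by
$b=\sum_jz_j^{-1}$. Call $x$ $(m,r)$-sparse if
$x_j\ge r+\max_{i<j}x_i$ for all $j>m$. By assumption $\mathcal N$
contains the $(1,r)$-sparse monomials. Suppose that it contains the
$(m-1,r)$-sparse ones, and let $x$ be $(m,3r)$-sparse. After a permutation
we may assume that $x_m=\max_{i\le m}x_i$. Expand the identity
\begin{equation}
z^x=z_m^r\Bigl(b-\sum_{j\ne m}z_j^{-1}\Bigr)^rz^x
\end{equation}
into terms $b^kz^{x'}$. In each of them $x'_m=x_m+r$, and
$x_j-r\le x'_j\le x_j$ for $j\ne m$. Thus $x'$ is $(m-1,r)$-sparse, and
$z^x\in\mathcal N$. We repeat this step with $3r$ in place of $r$ until
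$m=N$, where sparseness is no condition at all. Hence $\mathcal N=\M$ and
$X_0=0$, a contradiction.

\section{Monodromy Matrix and Yangian Symmetry}

We write the $L$-matrix with the help of two auxiliary fermions
$a_\up,a_\dn$ with number operators $\nu_\sigma$. Let
$\alpha=\cos\lambda$, $\gamma=\sin\lambda$ and
$\sinh2h=\frac U4\sin2\lambda$, and define
\begin{align}
\ell_{m\sigma}&=\alpha(1-n_{m\sigma}-\nu_\sigma)
-\gamma(n_{m\sigma}-\nu_\sigma)^2
+a_\sigma^\dagger c_{m\sigma}+c^\dagger_{m\sigma}a_\sigma,\\
L_m&=\e^{h\Sigma/2}\,\ell_{m\up}\ell_{m\dn}\,\e^{h\Sigma/2},\qquad
\Sigma=(1-2\nu_\up)(1-2\nu_\dn).
\label{L}
\end{align}
Matrix elements in auxiliary space are taken with the auxiliary creation
operators standing on the left. In the basis
$-\ii a_\up^\dagger a_\dn^\dagger,\ \ii a_\up^\dagger,\ -a_\dn^\dagger,\ 1$
the operator $-\ii^{\,n_{m\up}+n_{m\dn}}L_m$ is the $4\times4$ $L$-matrix
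of~\cite{OWA} in the form used in~\cite{MG1}. Note that $L_m$ is invariant
under simultaneous spin rotations of the site and the auxiliary fermions.

For auxiliary occupation $0,1,2$ the vacuum expectation values of $L_m$
are $V_0=\alpha^2\e^h$, $V_1=-\alpha\gamma\e^{-h}$ and
$V_2=\gamma^2\e^h$. Their ratios
\begin{equation}
\omega_0=V_0/V_1=-\e^{2h}\cot\lambda,\qquad
\omega_2=V_2/V_1=-\e^{2h}\tan\lambda
\end{equation}
satisfy
\begin{equation}
u(\omega_0)=w-\frac U2,\qquad u(1/\omega_2)=w+\frac U2,\qquad
w=-2\cot2\lambda\,\cosh2h .
\end{equation}
The spectral parameter of~\cite{MG1} is $v=\ii w$. For large $w$ let
$\chi_\pm$ be the solution of $u(\chi_\pm)=w\pm U/2$ which behaves like
$w$, and let $t=(\chi_+/\chi_-)^{1/2}=1+U/(2w)+\cdots$. We need two of the
branches near $w=\infty$:
\begin{equation}
\begin{array}{llll}
\mathrm{(Y)}\quad&\omega_2=1/\chi_+,\quad&\omega_0=-1/\chi_-,\quad&
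\ii\cot\lambda=t,\\[2pt]
\mathrm{(S)}&\omega_2=1/\chi_+,&\omega_0=\chi_-,&\e^{-2h}=t .
\end{array}
\end{equation}
Branch (Y) is the limit $\mathrm{Im}\,\lambda\to\infty$ which gives the
Yangian in~\cite{MG1}. Branch (S) is the neighbourhood of Shastry's point
$\lambda=h=0$, where $1/w=-\lambda+\cdots$.

For an interval $\Lambda=[n,m]$ let $T_\Lambda=L_m\cdots L_n$, and let
$N_\Lambda$ count the electrons in $\Lambda$. On branch (Y) we define
$A_\Lambda(w)$ as the $2\times2$ block of
$\ii^{N_\Lambda}V_1^{-|\Lambda|}T_\Lambda$ in the basis
$a_\up^\dagger,a_\dn^\dagger$. Its limit $A(w)$ for
$\Lambda\to\mathbb Z$ is the submatrix of~\cite{MG1}, conjugated by
$\mathrm{diag}(1,\ii)$. On branch (S) we define the power series in $1/w$
\begin{equation}
\tau(w)=S^{-1}\lim_{\Lambda\to\mathbb Z}V_0^{-|\Lambda|}(T_\Lambda)_{00}.
\end{equation}
Here $00$ refers to the empty auxiliary state, and $S$ shifts all
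electrons to the right by one site. As explained in Appendix B, $\tau(w)$
is Shastry's transfer matrix on the infinite interval, normalized to one
on the vacuum and at $\lambda=0$. The coefficients of $\ln\tau(w)$ are his
local conserved quantities.

\medskip\noindent
{\bf (II)} {\it There is a constant $w_0$, independent of $N$, such that
for $|w|>w_0$ the matrix $A_\Lambda(w)$ converges strongly on the
$N$-electron Hilbert space. The limit $A(w)$ is bounded and analytic in
$1/w$. To all orders in $1/w$,
\begin{align}
A(w)\,\pi&=\pi\,\prod_{j=1}^N\varphi(w,Z_j)\;R_N(w)\cdots R_1(w),\qquad
R_j(w)=1+\frac{UP_{0j}}{w-U/2-d_j},
\label{A}\\
\tau(w)\,\pi&=\pi\,\prod_{j=1}^N\vartheta(w,Z_j),
\label{tau}
\end{align}
where $P_{0j}$ exchanges the auxiliary spin with spin $j$, and}
\begin{equation}
\varphi(w,z)=\frac1t\,\frac{1-z/\chi_-}{1-z/\chi_+},\qquad
\vartheta(w,z)=t\,\frac{1+1/(z\chi_+)}{1-z/\chi_-}.
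\label{phi}
\end{equation}

The left hand sides are analysed in Appendices A and B. There we prove the
statements on convergence and the following facts. Every Taylor
coefficient of $A(w)$ and $\tau(w)$ maps $\F$ to $\F$, is admissible, and
commutes with $\hat H$. To any fixed order in $1/w$, the equations
(\ref{A}) and (\ref{tau}) with $z_j$ in place of $Z_j$ hold on
$z^x\otimes\xi$, provided that $x$ is ordered and its gaps are large
enough.

Let us turn to the right hand sides. Their coefficients are Laurent
polynomials in the $Z_j$, and we must check that they preserve the kernel
of $\pi$. Symmetric functions of the $Z_j$ do so by (\ref{crossZ}). For
the product of the $R_j$ the argument is that of~\cite{Dr,BGHP}. Put
$w_j=w-U/2-d_j$. The denominator $\prod_jw_j$ is symmetric. In the
numerator $K_iP_i$ commutes with all factors except
$X=(w_{i+1}+UP_{0,i+1})(w_i+UP_{0i})$. From $K_iw_i=w_{i+1}K_i+U$ and
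$K_iw_{i+1}=w_iK_i-U$ we obtain
\begin{equation}
[K_iP_i,X]=U^2\,[P_{0i},P_{0,i+1}]\,(K_iP_i-1).
\end{equation}
Thus $X$ preserves the eigenspace $K_iP_i=1$, which is the image of
$1+K_iP_i$.

It follows that the right hand sides of (\ref{A}) and (\ref{tau}) induce
admissible operators on $\hat\F$, order by order in $1/w$. By (\ref{HZ})
these operators commute with $\hat H$. If $x$ is ordered and has large
gaps, (\ref{free}) allows us to replace $Z_j$ by $z_j$ when acting on
$z^x$. At every order the difference of the two sides therefore satisfies
the hypotheses of the unique continuation property, and it vanishes. This
proves (II).

The exchange relation is now a consequence of the commutativity of the
$Z_j$. Each $R_j(w)$ satisfies the Yang--Baxter equation with the rational
$R$-matrix, and hence so does their product:
\begin{equation}
(w-w'+UP_{00'})\,A_0(w)A_{0'}(w')
=A_{0'}(w')A_0(w)\,(w-w'+UP_{00'}).
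\label{RTT}
\end{equation}
Here $0$ and $0'$ label two auxiliary spaces. The relation holds for the
Taylor coefficients on the dense subspace $\F$. By analyticity it holds
between bounded operators for all $|w|,|w'|>w_0$. With $v=\ii w$ it is the
exchange relation proposed in~\cite{MG1}. In particular, there are no
singular terms at $w=w'$.

The generators of Uglov and Korepin are the total spin $\sum_m\vec S_m$
and
\begin{equation}
\vec Q_1=-\frac\ii2\sum_{m,\mu,\mu'}\vec\sigma_{\mu\mu'}\,
c^\dagger_{m\mu}(c_{m+1,\mu'}-c_{m-1,\mu'})
+U\sum_{m<n}\vec S_m\times\vec S_n .
\end{equation}
They commute with $\hat H$~\cite{UK}. In terms of Dunkl operators,
\begin{equation}
\vec Q_1\pi=\frac\ii2\,\pi\sum_j\vec\sigma_j
\Bigl(y_j-\frac U2(N-1)\Bigr).
\label{Q1}
\end{equation}
Indeed, the sum on the right commutes with all $K_iP_i$ and with
$\varepsilon(Z)$. On separated electrons the two sides agree by
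(\ref{ygen}), since $\pi K_{jk}=-\pi P_{jk}$ and
$2P_{jk}\vec\sigma_j=\vec\sigma_j+\vec\sigma_k+\ii\,\vec\sigma_j\times\vec\sigma_k$.
Unique continuation gives (\ref{Q1}).

Finally we consider the quantum determinant
\begin{equation}
\Det A(w)=A_{\up\up}(w)A_{\dn\dn}(w-U)-A_{\up\dn}(w)A_{\dn\up}(w-U).
\end{equation}
It is multiplicative over the factors in (\ref{A})~\cite{IK}. The factor
$R_j(w)$ contributes $1+U/(w-U/2-d_j)$. Using
$\chi(1-z/\chi)(1+1/(z\chi))=u(\chi)-u(z)$ we find
\begin{equation}
\varphi(w,z)\Bigl(1+\frac U{w-U/2-u(z)}\Bigr)
=t\,\frac{1+1/(z\chi_+)}{1+1/(z\chi_-)} .
\label{Fplus}
\end{equation}
Since $\chi_+(w-U)=\chi_-(w)$, the product of (\ref{Fplus}) with
$\varphi(w-U,z)$ equals $\vartheta(w,z)/\vartheta(w-U,z)$. Comparing with
(\ref{tau}) we arrive at our last result.

\medskip\noindent
{\bf (III)} {\it As power series in $1/w$ of operators on $\F$,}
\begin{equation}
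\Det A(w)=\tau(w)\,\tau(w-U)^{-1}.
\label{det}
\end{equation}

Let us write $\ln\tau(w)=\sum_{n\ge1}H_nw^{-n}$. By (\ref{tau}) this
series is induced by
\begin{equation}
N\ln t+\sum_{k\ge1}\frac1k\sum_{j=1}^N
\Bigl(\frac{Z_j^k}{\chi_-^k}-\frac{(-Z_j)^{-k}}{\chi_+^k}\Bigr).
\end{equation}
Thus every local conserved quantity $H_n$ is a sum of one-body functions
of the Dunkl operators. We have $H_1=-\hat H$, and $H_2$ is induced by
$\frac12\sum_j(Z_j^2-Z_j^{-2}+Ud_j)$. Equation (\ref{det}) becomes
\begin{equation}
\ln\Det A(w)=-\sum_{n\ge1}w^{-n-1}\sum_{k=1}^n\binom n{k-1}U^{n+1-k}H_k .
\end{equation}
The leading term $U\hat H/w^2$ agrees with~\cite{MG1}. The transformation
is triangular with non-zero diagonal. Hence the coefficients of
$\ln\Det A(w)$ are local, and they span exactly the same space as
Shastry's conserved quantities.

\section{Concluding Remarks and Discussion}

We have obtained the Hamiltonian, the local conserved quantities and the
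Yangian monodromy matrix of the Hubbard model from one family of commuting
operators. The functions (\ref{phi}) are familiar from the eigenvalues of
the transfer matrix~\cite{YD,book}, and the counterpart of (\ref{A}) on
scattering states was derived formally in~\cite{MG2}. Equation (\ref{A})
holds on all states, including those with doubly occupied sites, and it
does not presuppose the exchange relation. The invertibility of $G$ may be
seen as an algebraic analogue, for distinguishable particles, of the
inversion formula at time zero in~\cite{IFS}.

The Dunkl operators do not depend on the number of spin components. For
fermions with $n$ components the product $R_N(w)\cdots R_1(w)$ still
preserves the kernel of $\pi$ and satisfies (\ref{RTT}). It gives a
representation of Y(gl($n$)) on $\hat\F$ which commutes with
$-\varepsilon(Z)$. By the proof of (\ref{HZ}), the latter operator acts as
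the SU($n$) Hubbard Hamiltonian on every basis state without a triply
occupied site. On the remaining states it supplies corrections. Some
correction is needed, since the Bethe Ansatz fails for the unmodified
model~\cite{CH}.

Several questions remain. For $N\ge3$ we know the matrix elements of the
$Z_j$ at coinciding coordinates only as the finite sums (\ref{Z}), and a
closed formula would be desirable. We have not treated the blocks of the
monodromy matrix which change the particle number, so the part of the
exchange relation of~\cite{MG1} which involves them is not proved here.
Finally, the alternating pair hopping in (\ref{y2}) resembles the bilocal
term of the second Yangian of~\cite{UK}, which extends the $\eta$-pairing
symmetry. It would be interesting to describe that Yangian by means of the
$Z_j$ as well.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

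\section{Commutator with the Hamiltonian}

The Lax equation of the Hubbard model is known~\cite{Sh,OWA}. We derive it
here in the form needed in Appendix B. Let $E=\e^{h\Sigma}$ and
$\ell_m=\ell_{m\up}\ell_{m\dn}$. Conjugation by $E^{1/2}$ does not change
the blocks which define $A$ and $\tau$, so we may take $L_m=E\ell_m$.

For either spin, evaluation on the four states of the site and the
auxiliary fermion gives
\begin{equation}
\begin{aligned}
c^\dagger\ell&=\alpha\,\ell a^\dagger+\gamma\,a^\dagger\ell,&\qquad
\ell c^\dagger&=\alpha\,a^\dagger\ell-\gamma\,\ell a^\dagger,\\
\ell c&=\alpha\,a\ell+\gamma\,\ell a,&
c\,\ell&=\alpha\,\ell a-\gamma\,a\ell .
\end{aligned}
\end{equation}
We insert these relations into
\begin{align*}
[c_1^\dagger c_2,\ell_2E\ell_1]
&=(\ell_2c_2)E(\ell_1c_1^\dagger)-(c_2\ell_2)E(c_1^\dagger\ell_1),\\
[c_2^\dagger c_1,\ell_2E\ell_1]
&=(c_2^\dagger\ell_2)E(c_1\ell_1)-(\ell_2c_2^\dagger)E(\ell_1c_1).
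\end{align*}
The terms proportional to $\alpha\gamma$ cancel, and the right hand sides
become $a\ell_2Ea^\dagger\ell_1-\ell_2aE\ell_1a^\dagger$ and
$\ell_2a^\dagger E\ell_1a-a^\dagger\ell_2Ea\ell_1$. For the hopping term
$J_{12}=\sum_\sigma(c_{1\sigma}^\dagger c_{2\sigma}
+c_{2\sigma}^\dagger c_{1\sigma})$ this yields
\begin{equation}
[J_{12},L_2L_1]=B_2L_1-L_2B_1',
\label{suth}
\end{equation}
where
\[
B_m=E\sum_\sigma\bigl(a_\sigma\ell_mEa_\sigma^\dagger
-a_\sigma^\dagger\ell_mEa_\sigma\bigr)E^{-1},\qquad
B_m'=\sum_\sigma\bigl(a_\sigma E\ell_ma_\sigma^\dagger
-a_\sigma^\dagger E\ell_ma_\sigma\bigr).
\]

Put $s_\sigma=1-2\nu_\sigma$ and $s'_\sigma=1-2n_{m\sigma}$. Since
$Ea_\up^\dagger E^{-1}=a_\up^\dagger\e^{-2hs_\dn}$ and
$Ea_\up E^{-1}=a_\up\e^{2hs_\dn}$, and likewise with the spins exchanged,
\begin{equation}
E^{-1}(B_m-B_m')=\sinh2h\,
\bigl(W_\up\,[s_\dn,\ell_{m\dn}]+[s_\up,\ell_{m\up}]\,W_\dn\bigr).
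\end{equation}
Here, for each spin,
\[
W=a\ell a^\dagger+a^\dagger\ell a
=\frac\alpha2(s'-s)-\frac\gamma2(1+ss')
=\frac{\cos2\lambda\,\{s,\ell\}-\{s',\ell\}}{2\sin2\lambda}.
\]
We now use $[s',\ell]=-[s,\ell]$ and the identity
\[
2\,[s_\up s_\dn,\ell_\up\ell_\dn]
=\{s_\up,\ell_\up\}[s_\dn,\ell_\dn]+[s_\up,\ell_\up]\{s_\dn,\ell_\dn\},
\]
which holds for $s'$ as well. With $\Sigma_m=s'_\up s'_\dn$ and
$\sinh2h=\frac U4\sin2\lambda$ we obtain
\begin{equation}
B_m-B_m'=\frac U4\,[\Sigma_m+\cos2\lambda\,\Sigma,\ L_m].
\label{BB}
\end{equation}
Up to a constant, the Hamiltonian of the open chain $\Lambda=[n,m]$ is
$H_\Lambda=-\sum_{j=n}^{m-1}J_{j,j+1}+\frac U4\sum_{j=n}^m\Sigma_j$.
Summing (\ref{suth}) over the bonds and using (\ref{BB}) we get
\begin{equation}
[H_\Lambda,T_\Lambda]=-\frac U4\cos2\lambda\,[\Sigma,T_\Lambda]
+L_m\cdots L_{n+1}B_n-B_m'L_{m-1}\cdots L_n .
\label{lax}
\end{equation}
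The operators $B$ and $B'$ conserve the total number of fermions of either
spin and are symmetric under the exchange of the two spins.

\section{Expansion of the Monodromy Matrix}

A matrix element of $T_\Lambda$ is a sum over \emph{paths}, that is, over
sequences of auxiliary basis states on the bonds. The initial electron
configuration and the path determine the final configuration. Up to a
sign, the weight of a path is a product of one matrix element of $L$ per
site. We call a site \emph{vacant} if it is empty in the initial
configuration. On a vacant site the auxiliary occupation cannot increase.

\medskip\noindent{\it Branch (Y).}
Up to powers of $\ii$ and $t$, the matrix elements of $L/V_1$ are as
follows, according to the change of the auxiliary occupation:
\[
\begin{array}{c|c|c|c|c|c}
1\to1&0\leftrightarrow1&1\leftrightarrow2&0\to0&2\to2&0\leftrightarrow2\\
\hline
1\ \text{or}\ 1/(\alpha\gamma)&\e^h/\gamma&\e^h/\alpha&\omega_0&\omega_2&
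\e^{2h}/(\alpha\gamma)
\end{array}
\]
We have $1/(\alpha\gamma)=-\ii(t-t^{-1})$, $\e^{2h}=\ii t/\chi_+$ and
$(\e^h/\alpha)^2=-\omega_2/(\alpha\gamma)=\ii Uw^{-2}+\cdots$. Hence all
entries are analytic at $w=\infty$. For large $|w|$ those of type
$1\to1$ are bounded by a constant $C$, and all others by $C/|w|$. A step
$1\to1$ on a vacant site has weight one and preserves the spin.

Between two consecutive occupied sites the auxiliary occupations read
$2,\dots,2,1,\dots,1,0,\dots,0$, with constant spin on the middle stretch.
In a path contributing to $A_\Lambda$ there is no $2$ to the left of the
first electron and no $0$ to the right of the last one. Call a bond
\emph{excited} if its occupation is $0$ or $2$. Each excited bond costs a
factor $C/|w|$ on the site to its right, and it is joined to an occupied
site by excited bonds. For $|w|>2C$ we sum the geometric series over the
lengths of the excited stretches in each of the at most $N+1$ gaps. The
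sum of the moduli of all weights is then at most $C_1^{N+1}$, with $C_1$
independent of $\Lambda$, $w$ and the initial configuration.

This bounds the column sums of $A_\Lambda$. The moduli of the entries of
$L$ form a symmetric matrix, so reading the paths from right to left gives
the same bound for the row sums. By Schur's test $\|A_\Lambda\|$ is
bounded uniformly in $\Lambda$ and $w$. The weight of a path does not
depend on $\Lambda$ once $\Lambda$ contains the electrons and the excited
bonds. Hence $A_\Lambda$ converges on every basis state, and therefore
strongly. The limit of these uniformly bounded analytic functions is
analytic in $1/w$.

Only paths with at most $k$ excited bonds contribute to the coefficient of
$w^{-k}$. They change the configuration only within distance $k$ of the
electrons. Each excited bond changes the degree by $\pm1$, so the
coefficient is admissible. If the gaps between the electrons exceed
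$2k+2$, the bond in the middle of each gap is singly occupied in all these
paths. We cut $\Lambda$ at those bonds. The blocks belonging to the pieces
are even operators, so no fermionic signs arise. To order $w^{-k}$ the
matrix $A$ is thus a product of one-electron matrices, with the rightmost
electron in the leftmost factor.

By rotational invariance the one-electron matrix has the form
$F_-+(F_+-F_-)P_{01}$. Here $F_+$ and $F_-$ are the amplitudes without
spin exchange for parallel and antiparallel spins. For parallel spins the
auxiliary fermion either passes the electron, or it is deposited $k$ sites
earlier and replaced by the electron, which gives a minus sign. For
antiparallel spins it either passes the electron or carries it $k$ sites
to the right. Summing over $k\ge1$ we find
\begin{align}
F_+&=\ii\Bigl(\cot\lambda-\frac{\e^{2h}}{\gamma^2}\,
\frac1{z-\omega_0}\Bigr)=\ii\cot\lambda\;\frac{z+\omega_2}{z-\omega_0},\\
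F_-&=\ii\Bigl(-\tan\lambda+\frac{\e^{2h}}{\alpha^2}\,
\frac z{1-\omega_2z}\Bigr)=-\ii\tan\lambda\;\frac{1+\omega_0z}{1-\omega_2z}.
\end{align}
On branch (Y), $F_-$ equals $\varphi(w,z)$, and $F_+$ is the right hand
side of (\ref{Fplus}). The one-electron matrix is therefore
$\varphi(w,z)\,\bigl(1+UP_{01}/(w-U/2-u(z))\bigr)$, as was used in
section 3.

It remains to show that $[\hat H,A(w)]=0$. We take the singly occupied
block of (\ref{lax}), divide by $V_1^{|\Lambda|}$, and apply it to a fixed
state in $\F$. The term with $\Sigma$ drops out, since $\Sigma=-1$ on this
block. For large $\Lambda$ both end sites are vacant. The operator $B_n$
then either acts as a number or empties the auxiliary space. In the second
case all bonds up to the first electron are excited. In the same way
$B'_m$ either acts as a number or receives a doubly occupied auxiliary
state, and then all bonds beyond the last electron are excited. The
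entries of $B/V_1$ and $B'/V_1$ grow at most like a fixed power of $w$, so
these contributions vanish to any fixed order when $\Lambda$ is large. We
are left with $[\hat H,A(w)]=\beta(w)A(w)$, where the number $\beta(w)$
does not depend on the state or on $N$. On the vacuum $A(w)=1$, and hence
$\beta(w)=0$.

\medskip\noindent{\it Branch (S).}
All entries of $L/V_0$, $B$ and $B'$ are analytic at $\lambda=0$. A step
$0\to0$ on a vacant site has weight one. If the auxiliary space is
non-empty after a vacant site, the weight contains a factor
$\gamma=O(\lambda)$. In a path contributing to $(T_\Lambda)_{00}$, a
non-empty bond which is the $k$th to the right of the nearest preceding
electron therefore costs $\lambda^{k-1}$. As before, it follows that the
Taylor coefficients stabilize as $\Lambda\to\mathbb Z$, that they are
admissible, and that they factorize on widely separated electrons. A
single electron is either passed or carried to the right, which gives
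\begin{equation}
-\tan\lambda+\frac{\e^{-2h}}{\alpha^2}\,\frac z{1-z/\omega_0}
=\e^{-2h}\,\frac{z+\omega_2}{1-z/\omega_0}=z\,\vartheta(w,z).
\end{equation}
The factor $z$ is removed by $S^{-1}$. In the $00$ element of (\ref{lax})
the boundary terms again act as numbers, except for paths which arrive at
the right end with non-empty auxiliary space. These are of arbitrarily
high order in $\lambda$. Evaluating on the vacuum we conclude that
$[\hat H,\tau(w)]=0$.

Shastry's transfer matrix on a ring is, up to a factor independent of
$\lambda$, the graded trace of $T_\Lambda$. Besides $(T_\Lambda)_{00}$ it
contains only paths which leave the right end with non-empty auxiliary
space. On states far from the ends these do not contribute to any fixed
order. At $\lambda=0$ the operator $L_m$ exchanges $a_\sigma$ and
$c_{m\sigma}$, so $(T_\Lambda)_{00}$ acts on such states as $S$. This
identifies $\ln\tau(w)$ with the generating function of the local
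conserved quantities, with the vacuum values subtracted.

\section{Range and Boundedness of the Dunkl Operators}

We first show that the two-particle operators (\ref{y2}) are the only
ones. Let $d_1',d_2'$ be linear operators on $\M$ or on $\hat\M$ which
satisfy (\ref{daha}), and suppose that the corresponding $y_j'$ satisfy
(\ref{Q1}). Put
$\Delta_\pm=(y_1'-y_1)\pm(y_2'-y_2)$. Then $\Delta_+$ commutes with
$K_{12}$, $\Delta_-$ anticommutes with it, and
\[
\pi\bigl((\vec\sigma_1+\vec\sigma_2)\Delta_+
+(\vec\sigma_1-\vec\sigma_2)\Delta_-\bigr)=0 .
\]
We apply this to antisymmetric functions with triplet spin and to
symmetric functions with singlet spin. It follows that $\Delta_-=0$ and
that $\Delta_+$ vanishes on antisymmetric functions. Hence
$Y=y_1-y_2=y_1'-y_2'$. This operator preserves $\M$ and anticommutes with
$K_{12}$. It is injective, because its lowest component is the
multiplication by $z_2^{-1}-z_1^{-1}$. Both $d_1+d_2$ and $d_1'+d_2'$
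commute with $Y$ by (\ref{daha}), and so does their difference
$\Delta_+$. For symmetric $f$ we obtain $Y\Delta_+f=\Delta_+Yf=0$. Thus
$\Delta_+=0$ and $d_j'=d_j$. Since $d_1$ does not preserve $\M$, no Dunkl
operators of finite range reproduce the Yangian generator $\vec Q_1$.

For three particles one might try $y_j'=u_j-U\sum_{k\ne j}r_{jk}$. Then
$d_1'=u_1-UX_1$ and $d_2'=u_2-UX_2$, with $X_1=r_{12}+r_{13}$ and
$X_2=r_{21}+r_{23}-K_{12}$. The term of $[d_1',d_2']$ which is linear in
$U$ is the same as for two particles and vanishes. On the triply occupied
state $1$, however,
\[
X_1X_2\,1=q_{12}^2-q_{12}+q_{23}-q_{13},\qquad
X_2X_1\,1=q_{12}^2-q_{12}+q_{13}-q_{23}.
\]
Hence $[d_1',d_2']\,1=2U^2(q_{23}-q_{13})\ne0$. Three-body terms are
necessary.

Finally, let $\mathcal B$ be the completion of $\M$ in the norm
\begin{equation}
\Bigl\|\sum_xf_xz^x\Bigr\|=\sum_x|f_x|\,\rho^{\deg x}\,2^{D(x)},\qquad
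D(x)=\sum_{i<j}|x_i-x_j| .
\end{equation}
This is a Banach algebra on which the permutations act isometrically. For
$l=x_i-x_{i+1}>0$ we have
\[
\partial_iz^x=\frac{z_{i+1}}{1+z_iz_{i+1}}
\sum_{k=0}^{l-1}(z_{i+1}/z_i)^kz^x .
\]
The $k$th term of the sum lowers $|x_i-x_{i+1}|$ by $2\min(k,l-k)$. By
convexity it does not increase the remaining part of $D$. The sum
therefore has norm at most $\frac83\|z^x\|$, and the prefactor has norm
$O(\rho)$. The case $l<0$ follows from $\partial_iK_i=-\partial_i$. Thus
$\|\partial_i\|=O(\rho)$ and $\|G-1\|=O(\rho)$ at fixed $N$ and $U$. For
small $\rho$ the series (\ref{Z}) converges in norm, and the
$Z_j^{\pm1}$ are bounded on $\mathcal B$.

If $|\zeta_1|=\dots=|\zeta_N|=\rho$, the evaluation at $z=\zeta$ is
continuous on $\mathcal B$. The functional $f\mapsto(Gf)(\zeta)$ is then a
joint left eigenvector of the $Z_j$ with eigenvalues $\zeta_j$. Its
components $(Gz^x)(\zeta)$ are the non-symmetric Bethe wave functions of
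the Hubbard model.

\end{document}
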